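\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\BB}{\mathbb B}
\newcommand{\PP}{\mathscr P}
\newcommand{\NN}{\mathscr N}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\ve}{\varepsilon}
\allowdisplaybreaks

\title{\bf Well-Posedness, Log-Harnack Inequality and Exponential Ergodicity
in Entropy for the Landau Equation with Hard Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
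\maketitle

\begin{abstract}
The spatially homogeneous Landau equation is the basic physical example of an SDE
with distribution dependent noise. For hard potentials its coefficients grow
superlinearly and may degenerate, and uniqueness has been known only under a moment
condition of order larger than two. We prove uniqueness for every initial
distribution with finite energy. We also show that the semigroup is Lipschitz in the
quadratic Wasserstein distance, with a constant independent of time and of the
initial data, and that it satisfies the log-Harnack inequality. Two solutions with
the same momentum and energy approach each other exponentially fast in Wasserstein
distance and in relative entropy. The rate in entropy is twice the spectral gap of
the linearized equation.
\end{abstract}

\section{Introduction}

Write $\PP_2$ for the set of probability measures on $\R^3$ with finite second
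moment, $\W_2$ for the quadratic Wasserstein distance, and $\Ent(\mu|\nu)$ for the
relative entropy. Put $m_p(\mu):=\mu(|\cdot|^p)$ and $\jv:=\sqrt{1+|v|^2}$. We fix
$\gamma\in(0,1]$ and define
$$a(x):=|x|^\gamma\big(|x|^2I-x\otimes x\big),\qquad b(x):=\dv a(x)=-2|x|^\gamma x,
\qquad x\in\R^3.$$
For a signed measure or a function $\mu$, let
$$A^\mu:=a*\mu,\qquad B^\mu:=b*\mu,\qquad G^\mu:=(3+\gamma)|\cdot|^\gamma*\mu .$$
This paper concerns the distribution dependent SDE
\begin{equation}\label{SDE}
\dd X_t=B^{\mu_t}(X_t)\,\dd t+\sqrt{A^{\mu_t}(X_t)}\,\dd W_t,\qquad
\mu_t=\mathrm{Law}(X_t).
\end{equation}
Its Fokker--Planck equation is the homogeneous Landau equation with hard potentials,
\begin{equation}\label{LE}
\partial_tf=Q(f,f),\qquad
Q(g,f):=\tfrac12\dv\big(A^g\nabla f-B^gf\big)=\tfrac12A^g:\nabla^2f+G^gf .
\end{equation}

For a well-posed distribution dependent SDE, let $P_t^*\mu$ be the law at time $t$
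of the solution with initial law $\mu$, and let $P_tF(\mu):=\int F\,\dd(P_t^*\mu)$.
The regularity theory of this nonlinear semigroup is built on the Lipschitz estimate
\begin{equation}\label{I1}
\W_2(P_t^*\mu,P_t^*\nu)\le c\,\W_2(\mu,\nu)
\end{equation}
and on the log-Harnack inequality, whose dual form is the entropy-cost inequality
\begin{equation}\label{I2}
\Ent(P_t^*\mu|P_t^*\nu)\le c(t)\,\W_2(\mu,\nu)^2,\qquad t>0.
\end{equation}
Together with Talagrand's inequality, \eqref{I2} turns exponential ergodicity in
$\W_2$ into exponential ergodicity in entropy \cite{RW1}.

The Landau equation was the motivation of Wang's paper \cite{W18}, but \eqref{I2} was
proved there only for distribution free noise. Huang and Wang \cite{HW} obtained
\eqref{I2}, a Bismut formula and ergodicity in entropy for noise that depends on the
distribution but not on the state. Ren and Wang \cite{RW2} proved \eqref{I2} for
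noise depending on both, provided the diffusion matrix is bounded, uniformly elliptic
and Lipschitz. See \cite{QRW} for stochastic Hamiltonian systems and \cite{HKR} for
ergodicity in entropy under weak interaction. These results do not cover \eqref{SDE}.
The matrix $A^\mu(v)$ grows like $|v|^{2+\gamma}$, it degenerates when $\mu$ is carried
by a line, and its trace is infinite when $m_{2+\gamma}(\mu)=\infty$. Nor is the
interaction weak, since momentum and energy are conserved.

For \eqref{LE}, even the definition of $P_t^*$ on $\PP_2$ has been a problem.
Desvillettes and Villani \cite{DV1} proved uniqueness for data in a weighted $L^2$
space, and Fournier and Guillin \cite{FG} for data with an exponential moment. The
best result known to us is that of Fournier and Heydecker \cite{FH}. They prove
existence for all $\mu\in\PP_2$, and uniqueness when $m_p(\mu)<\infty$ for some $p>2$,
with stability in a polynomially weighted transport cost. By contrast, finite energy
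suffices for the Boltzmann equation with angular cutoff \cite{MW}. It also suffices for
Maxwell molecules ($\gamma=0$), where Tanaka's coupling gives \eqref{I1}
\cite{Tan,FG}. Convergence of each solution of \eqref{LE} to equilibrium was proved
with a polynomial rate in \cite{DV2}. Carrapatoso \cite{C} improved this to exponential
convergence in $L^1$, at the rate $\lambda_0$ given by the spectral gap of the
linearized operator.

We prove the following, with no moment or entropy condition beyond finite energy.
\begin{itemize}
\item The equation is well-posed in $\PP_2$, and \eqref{I1} holds for all $t\ge0$ and
all $\mu,\nu\in\PP_2$, with $c$ depending only on $\gamma$.
\item The inequality \eqref{I2} holds. Its constant depends on $\mu,\nu$ only through an
upper bound on their energies and a lower bound on their variances.
\item If $\mu,\nu$ have the momentum and energy of the standard Gaussian measure $M$,
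then \eqref{I1} holds with $c\,\e^{-\lambda t}$ in place of $c$, and \eqref{I2} holds
with $c(t)=c\,\e^{-2\lambda_0t}$ for $t\ge1$. In particular,
$$\Ent(P_t^*\mu|M)\le c\,\e^{-2\lambda_0t}\Ent(\mu|M),\qquad t\ge1 .$$
The constants $c,\lambda>0$ depend only on $\gamma$.
\end{itemize}
We do not determine the order of $c(t)$ as $t\downarrow0$, and we do not derive a
Bismut formula.

Two observations drive the proofs. The first concerns the usual Tanaka type coupling
$(X_t,Y_t)$ of two solutions. A pair of particles of speed $|v|\gg1$ loses its
discrepancy $|X_t-Y_t|^2$ at a rate of order $|v|^\gamma$, and passes a comparable
amount to its collision partners. This unbounded gain prevents a direct use of
Gronwall's lemma. However, almost all partners are slow. So we count the discrepancy of
fast pairs $N$ times, with $N$ a large \emph{constant}, and the loss then dominates the
gain. Weighted costs were already used in \cite{FH}, where the weight grows like $|v|^p$.
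A bounded weight keeps the cost equivalent to $\W_2^2$. Its price is the integral
$\int_0^tm_{2+\gamma}(\mu_s)\dd s$, which is controlled by the energy.

The second observation takes the place of the coupling arguments of \cite{HW,RW2}. We
insert a Gaussian weight into the relative entropy of two solutions and differentiate in
time, as is done without a weight in \cite{BRS}. Because of the strong friction at large
velocities, the weighted entropy $H_t$ satisfies
$$H_t'\le-\Lambda H_t+\exp\big(c\Lambda^{2/(2+\gamma)}\big)\W_2(P_t^*\mu,P_t^*\nu)^2
\qquad\text{for \emph{every} }\Lambda\ge1 .$$
Since $2/(2+\gamma)<1$, this family of inequalities erases the initial value of $H$ in an
arbitrarily short time. The mechanism is the one by which super Poincar\'e inequalities
yield ultracontractivity.

Section 2 proves well-posedness and \eqref{I1} on bounded time intervals. Section 3 is
devoted to the log-Harnack inequality, and Section 4 to the long time estimates.
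Throughout, $c$ is a positive constant which may change from line to line and may
always depend on $\gamma$.

\section{Well-posedness for finite energy}

\subsection{Weak solutions}

Let $L^\mu\varphi:=\frac12A^\mu:\nabla^2\varphi+B^\mu\cdot\nabla\varphi$.

\begin{defn}
A weakly continuous curve $(\mu_t)_{t\ge0}$ in $\PP_2$ is a \emph{weak solution} of
\eqref{LE} if, for all $t>0$, we have $\int_0^tm_{2+\gamma}(\mu_s)\dd s<\infty$ and
\begin{equation}\label{WF}
\mu_t(\varphi)=\mu_0(\varphi)+\int_0^t\mu_s(L^{\mu_s}\varphi)\,\dd s,\qquad
\varphi\in C_c^2(\R^3).
\end{equation}
The same integrability is required of solutions of \eqref{SDE}.
\end{defn}

Since $\tr a(x)=2|x|^{2+\gamma}$, this condition just says that the diffusion matrix is
locally integrable in time. A direct computation gives
\begin{align*}
\tr A^\mu(v)+2v\cdot B^\mu(v)&=2\int|v-w|^\gamma(|w|^2-|v|^2)\,\mu(\dd w),\\
v\cdot A^\mu(v)v&=\int|v-w|^\gamma|v\times w|^2\mu(\dd w).
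\end{align*}
Hence, with $c$ depending only on an upper bound for $m_3(\mu)$,
\begin{equation}\label{LY}
\tr A^\mu(v)+2v\cdot B^\mu(v)\le c-|v|^{2+\gamma},\qquad
v\cdot A^\mu(v)v\le c\jv^{2+\gamma}.
\end{equation}
By truncation, \eqref{WF} extends to every $\varphi\in C^2$ with bounded Hessian. So weak
solutions conserve the mean and $m_2$, and are continuous in $\W_2$. The equation also has
the following invariance, for $r>0$ and $v_0\in\R^3$:
\begin{equation}\label{SC}
\text{if $(\mu_t)$ is a solution, so is the image of $(\mu_{r^\gamma t})$ under
$v\mapsto rv+v_0$.}
\end{equation}
For $K\ge1$, let $\PP_2^K$ be the set of $\mu\in\PP_2$ with $m_2(\mu)\le K$ whose variance
$m_2(\mu)-|\int v\,\mu(\dd v)|^2$ is at least $1/K$. This set is preserved by the
equation. Dirac masses are stationary, and every other $\mu\in\PP_2$ belongs to some
$\PP_2^K$.

We quote the following facts from \cite{FH}; the third one relies on \cite{DV1}.
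\begin{enumerate}
\item[\bf(F1)] Every $\mu_0\in\PP_2$ is the initial value of a weak solution.
\item[\bf(F2)] For $K\ge1$ and $\tau>0$ there is $c>0$ such that every weak solution with
$\mu_0\in\PP_2^K$ satisfies $\sup_{t\ge\tau}\mu_t(\e^{|\cdot|^2/c})\le c$.
\item[\bf(F3)] If $\mu_0$ is not a Dirac mass, then $\mu_t=f_t(v)\dd v$ for $t>0$, where
$f$ is smooth on $(0,\infty)\times\R^3$.
\end{enumerate}

We also need a standard fact on the linear equation. Let $(\mu_t)$ be a weak solution. On
each ball, $B^{\mu_t}$ is Lipschitz uniformly in $t$, and the $C^2$ norm of the
nonnegative matrix $A^{\mu_t}$ is at most $c(1+m_{2+\gamma}(\mu_t))$. By
\cite[Theorem 5.2.3]{SV}, $\sqrt{A^{\mu_t}}$ is locally Lipschitz, with constants that are
locally square integrable in $t$. So pathwise uniqueness holds for \eqref{SDE} with
$(\mu_t)$ frozen. By the superposition principle \cite{Tr}, the frozen SDE has a weak
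solution with marginals $\mu_t$. This proves:
\begin{enumerate}
\item[\bf(L)] A diffusion generated by $L^{\mu_t}$, started at a time $s\ge0$ with law
$\mu_s$, does not explode and has law $\mu_t$ at each time $t\ge s$.
\end{enumerate}

\subsection{Lipschitz estimate}

\begin{thm}\label{T1}
For every $\mu\in\PP_2$, \eqref{LE} has exactly one weak solution $(P_t^*\mu)_{t\ge0}$
starting from $\mu$. The SDE \eqref{SDE} has a unique strong solution for every square
integrable initial value. For each $K\ge1$ there is $c>0$ such that
\begin{equation}\label{LIP}
\W_2(P_t^*\mu,P_t^*\nu)\le c\,\e^{ct}\,\W_2(\mu,\nu),\qquad t\ge0,\quad
m_2(\mu)\vee m_2(\nu)\le K .
\end{equation}
\end{thm}

We begin with two lemmas. The integrability in the first one already underlies the
existence theory of \cite{FH}. We need a bound in terms of the energy alone.

\begin{lem}\label{L1}
If $(\mu_t)$ is a weak solution with $m_2(\mu_0)\le K$, then
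$\int_0^tm_{2+\gamma}(\mu_s)\dd s\le c(1+t)$ with $c=c(K)$.
\end{lem}

\begin{proof}
The function $\varphi(v)=\jv$ satisfies $|\nabla\varphi|\le1$ and
$\nabla^2\varphi\ge\jv^{-3}I$. Since $\mu_s(|v|^2\le2K)\ge\frac12$ and $1+\gamma\le2$,
$$\mu_s(L^{\mu_s}\varphi)\ge\iint\Big(\frac{|v-w|^{2+\gamma}}{\jv^3}
-2|v-w|^{1+\gamma}\Big)\mu_s(\dd v)\mu_s(\dd w)\ge c^{-1}m_{2+\gamma}(\mu_s)-c .$$
Insert this in \eqref{WF} and use $0\le\mu_t(\varphi)\le\sqrt{1+K}$.
\end{proof}

Define the matrix $\sigma(x)$ by $\sigma(x)e:=|x|^{\gamma/2}\,x\times e$, so that
$\sigma\sigma^*=a$.

\begin{lem}\label{L2}
Let $x,y\in\R^3$ and $\kappa:=|x|^\gamma+|y|^\gamma$. Then
\begin{equation}\label{D1}
2(x-y)\cdot(b(x)-b(y))+\tfrac43\|\sigma(x)-\sigma(y)\|_{HS}^2\le-\tfrac12\kappa|x-y|^2 .
\end{equation}
Moreover, if $x-y=\delta-\delta_*$, then
\begin{equation}\label{D2}
2\delta\cdot(b(x)-b(y))+\tfrac43\|\sigma(x)-\sigma(y)\|_{HS}^2
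\le\kappa\big(65|\delta_*|^2-\tfrac18|\delta|^2\big).
\end{equation}
\end{lem}

\begin{proof}
Let $F_p(x):=|x|^px$ and $D:=(x-y)\cdot(F_\gamma(x)-F_\gamma(y))$. Then
$$D=\tfrac12\kappa|x-y|^2+\tfrac12(|x|^\gamma-|y|^\gamma)(|x|^2-|y|^2)
\ge\tfrac12\kappa|x-y|^2 .$$
The symmetric matrix $\nabla F_p(z)$ has eigenvalue $(1+p)|z|^p$ along $z$ and $|z|^p$ on
$z^\perp$. As $(1+\gamma/2)^2\le\frac98(1+\gamma)$, we have
$(\nabla F_{\gamma/2})^2\le\frac98\nabla F_\gamma$. Integrating along the segment from $y$
to $x$ and using Jensen's inequality, we get
$$\|\sigma(x)-\sigma(y)\|_{HS}^2=2|F_{\gamma/2}(x)-F_{\gamma/2}(y)|^2\le\tfrac94D .$$
So the left side of \eqref{D1} is at most $-4D+3D=-D$, which proves \eqref{D1}.

Since $|b(x)-b(y)|\le4\kappa|x-y|$, the left side of \eqref{D2} is at most
$$-\tfrac12\kappa|x-y|^2+8\kappa|x-y||\delta_*|\le-\tfrac14\kappa|x-y|^2+64\kappa|\delta_*|^2.$$
Finally, $|x-y|^2\ge\frac12|\delta|^2-|\delta_*|^2$.
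\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
It suffices to prove \eqref{LIP} for two arbitrary weak solutions $(\mu_t),(\nu_t)$ with
second moments at most $K$. The assertions on well-posedness then follow from {\bf(F1)},
{\bf(L)} and the Yamada--Watanabe theorem.

(a) \emph{The coupling.} We use a construction from \cite{FGe,FG} with a different cost.
For $z=(v,w)\in\R^6$ let
$$\rho(z):=(1+|z|^\gamma)|v-w|^2 .$$
Fix $s>0$. For $t\ge s$ let $\pi_t$ be a coupling of $\mu_t$ and $\nu_t$ which minimizes
$\pi_t(\rho)$, chosen measurably in $t$ \cite[Corollary 5.22]{V}. We realize $\pi_t$ as the
law of a map $\zeta_t=(\xi_t,\eta_t)$ on $([0,1],\dd r)$, jointly measurable in $(t,r)$. Let
$W$ be a cylindrical Brownian motion on $L^2([0,1];\R^3)$. For $t\ge s$ we solve
\begin{equation}\label{CP}
\begin{split}
\dd X_t&=B^{\mu_t}(X_t)\dd t+\int_0^1\sigma(X_t-\xi_t(r))\,W(\dd r,\dd t),\\
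\dd Y_t&=B^{\nu_t}(Y_t)\dd t+\int_0^1\sigma(Y_t-\eta_t(r))\,W(\dd r,\dd t),
\end{split}
\end{equation}
where $(X_s,Y_s)$ is a $\W_2$-optimal coupling of $\mu_s,\nu_s$, independent of $W$. The
coefficients are locally Lipschitz. By {\bf(L)}, $Z_t:=(X_t,Y_t)$ is a coupling of $\mu_t$
and $\nu_t$. Hence
\begin{equation}\label{OPT}
\E|Z_t|^2\le2K,\qquad \pi_t(\rho)\le\E\rho(Z_t).
\end{equation}
By {\bf(F2)}, all moments of $Z_t$ are bounded on $[s,\infty)$, so the stochastic integrals
below are martingales.

(b) \emph{The weight.} Let $K_1:=3+\sqrt{2K}$, $N:=1040K_1$ and $R:=4KN$. Take a smooth
function $\omega:\R^6\to[1,N]$ with $\omega=1$ on $\{|z|\le R\}$ and $\omega=N$ on
$\{|z|\ge2R\}$. Then
\begin{equation}\label{OM}
\E\big[\omega(Z_t)(1+|Z_t|^\gamma)\big]\le2+\E|Z_t|+\frac{2N}R\E|Z_t|^2\le K_1 .
\end{equation}
It is essential that the right side does not grow with $N$.

(c) \emph{The Gronwall inequality.} Let $\delta_t:=X_t-Y_t$ and
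$u(t):=\E[\omega(Z_t)|\delta_t|^2]$. For fixed $t$ and $r$ write
$$x=X_t-\xi_t(r),\qquad y=Y_t-\eta_t(r),\qquad\Delta=\sigma(x)-\sigma(y),$$
and let $S$ be the $6\times3$ matrix with blocks $\sigma(x),\sigma(y)$. By It\^o's formula,
$u'(t)$ is the expectation of the integral over $r\in[0,1]$ of
\begin{align*}
&\omega\big\{2\delta_t\cdot(b(x)-b(y))+\|\Delta\|_{HS}^2\big\}
+2(S^*\nabla\omega)\cdot(\Delta^*\delta_t)\\
&\qquad+|\delta_t|^2\big\{\tfrac12SS^*:\nabla^2\omega+(b(x),b(y))\cdot\nabla\omega\big\},
\end{align*}
where $\omega$ is evaluated at $Z_t$. The middle term is at most
$\frac13\omega\|\Delta\|_{HS}^2+3|S^*\nabla\omega|^2|\delta_t|^2$. Since $\nabla\omega$ has
compact support, \eqref{D2} with $\delta_*=\xi_t-\eta_t$ gives
$$u'(t)\le\E\int_0^1\Big\{\omega(Z_t)\,\kappa\,\big(65|\xi_t-\eta_t|^2
-\tfrac18|\delta_t|^2\big)+c(1+|\zeta_t|^{2+\gamma})|\delta_t|^2\Big\}\dd r .$$
Here $\kappa=|x|^\gamma+|y|^\gamma$ satisfies
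$$|Z_t|^\gamma-2|\zeta_t|^\gamma\le\kappa\le2(1+|Z_t|^\gamma)(1+|\zeta_t|^\gamma).$$
Put $m(t):=1+m_{2+\gamma}(\mu_t)+m_{2+\gamma}(\nu_t)$. By \eqref{OM}, \eqref{OPT} and
$130K_1=N/8$,
\begin{align*}
u'(t)&\le130K_1\pi_t(\rho)-\tfrac18\E\big[\omega(Z_t)|Z_t|^\gamma|\delta_t|^2\big]
+c\,m(t)u(t)\\
&\le\tfrac18\E\Big[\big\{N+(N-\omega(Z_t))|Z_t|^\gamma\big\}|\delta_t|^2\Big]+c\,m(t)u(t).
\end{align*}
The expression in braces is at most $N(1+(2R)^\gamma)$. Hence $u'\le c\,m\,u$ with
$c=c(K)$, and Lemma \ref{L1} yields
$$\W_2(\mu_t,\nu_t)^2\le u(t)\le\e^{c(1+t)}u(s)\le N\e^{c(1+t)}\W_2(\mu_s,\nu_s)^2 .$$
The constants do not depend on $s$, so we may let $s\downarrow0$.
\end{proof}

\section{Log-Harnack inequality}

\begin{thm}\label{T2}
For any $K\ge1$ and $t>0$ there is $c=c(K,t)$ such that
$$\Ent(P_t^*\mu|P_t^*\nu)\le c\,\W_2(\mu,\nu)^2,\qquad\mu,\nu\in\PP_2^K .$$
Equivalently, for every bounded measurable $F\ge1$,
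$$P_t\log F(\mu)\le\log P_tF(\nu)+c\,\W_2(\mu,\nu)^2,\qquad\mu,\nu\in\PP_2^K .$$
\end{thm}

The initial laws may be atomic or carried by a line. The lower bound on the variance cannot
be removed, because Dirac masses are stationary.

In this section we fix $K\ge1$ and $\tau>0$, and constants depend only on $\gamma,K,\tau$.
For $\mu,\nu\in\PP_2^K$ we write
$$\mu_t=P_t^*\mu=f_t\,\dd v,\qquad\nu_t=P_t^*\nu=g_t\,\dd v,\qquad h_t=f_t-g_t,\qquad
w_t=\W_2(\mu_t,\nu_t).$$
Since $\tau$ is arbitrary, a bound proved for $t\ge\tau$ may also be used for
$t\ge\tau/2$. Let $\alpha:=\gamma/2$, and let $\BB(v,r)$ be the ball of center $v$ and
radius $r$.

\subsection{Bounds on the density}

Estimates of the following kind go back to \cite{DV1}. We include proofs, because we need
constants that are uniform over $\PP_2^K$.

\begin{lem}\label{L3}
For $t\ge\tau$ and $v\in\R^3$,
\begin{equation}\label{EL}
A^{\mu_t}(v)\ge c^{-1}\jv^\gamma I .
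\end{equation}
Moreover, if $u$ is a smooth solution of $\partial_su_s=Q(f_s,u_s)+F_s$ on
$[t-\tau/2,t]\times\R^3$, then
\begin{equation}\label{SCH}
\|u_t\|_{C^{2+\alpha}(\BB(v,1))}\le c\jv^c\sup_{s\in[t-\tau/2,t]}
\Big(\|u_s\|_{L^1(\BB(v,2))}+\|F_s\|_{C^\alpha(\BB(v,2))}\Big).
\end{equation}
\end{lem}

\begin{proof}
(a) For a unit vector $e$, let $y(t)$ be the variance of $v\cdot e$ under $\mu_t$. We apply
\eqref{WF} to $(v\cdot e)^2$ and symmetrize. Writing $x=v-w$, we get
$$y'(t)=\iint|x|^\gamma\big(|x|^2-3(x\cdot e)^2\big)\mu_t(\dd v)\mu_t(\dd w)
\ge(2/K)^{1+\gamma/2}-c\sqrt{y(t)},\qquad t\ge\tau/2,$$
by Jensen's inequality, the Cauchy--Schwarz inequality and {\bf(F2)}. Hence $y(t)\ge c_0>0$
for $t\ge\tau$, uniformly in $e$ and $\mu$. By {\bf(F2)} again, there is a constant
$R$ such that, for every $v$,
$$c_0\le\iint_{\BB(0,R)^2}((w-w')\cdot e)^2\mu_t(\dd w)\mu_t(\dd w')
\le2\int_{\BB(0,R)}((v-w)\cdot e)^2\mu_t(\dd w).$$
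Given a unit vector $e'$, choose $e\perp e'$. Then
$$e'\cdot A^{\mu_t}(v)e'\ge\int|v-w|^\gamma((v-w)\cdot e)^2\mu_t(\dd w).$$
The right side is at least $(|v|/2)^\gamma c_0/2$ if $|v|\ge2R$. By Jensen's inequality it
is at least $c_0^{1+\gamma/2}$ for all $v$. This proves \eqref{EL}.

(b) We use the interior Schauder estimate for coefficients and right side that are H\"older
continuous in the space variable \cite{Br}. On a unit cylinder, with ellipticity constants
and H\"older norms of order one, it gives \eqref{SCH} with $\sup|u|$ in place of the $L^1$
norm. The passage to the $L^1$ norm is the usual absorption argument. If $\varrho$ is the
parabolic distance to the parabolic boundary, the rescaled estimate gives
$$\sup\varrho^4|\nabla u|\le c\big(\sup\varrho^3|u|+\sup_s\|F_s\|_{C^\alpha}\big),$$
while averaging over balls of radius $\ve\varrho$ gives
$$\sup\varrho^3|u|\le c\ve\sup\varrho^4|\nabla u|+c\ve^{-3}\sup_s\|u_s\|_{L^1}.$$
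We then take $\ve$ small.

It remains to track the dependence on $v$. For $s\ge\tau/2$, {\bf(F2)} and \eqref{WF} give
$$|A^{\mu_s}(v)|\le c\jv^3,\qquad|\nabla A^{\mu_s}(v)|+|\partial_sA^{\mu_s}(v)|\le c\jv^2,
\qquad\|G^{\mu_s}\|_{C^\alpha(\BB(v,2))}\le c\jv .$$
For $v_0\in\BB(v,1)$ we use the coordinates
$$(s',y)\mapsto\big(t+r^2s',\ v_0+rA^{\mu_t}(v_0)^{1/2}y\big),\qquad
(s',y)\in(-1,0]\times\BB(0,1),$$
with $r=c^{-1}\jv^{-4}$ and $c$ large. By \eqref{EL}, the new diffusion matrix lies between
$\frac12I$ and $2I$, and the new coefficients have bounded H\"older norms. We apply the
estimate on the unit cylinder, return to the original variables and cover $\BB(v,1)$. This
costs only a power of $\jv$.
\end{proof}

\begin{lem}\label{L4}
For $t\ge\tau$ and $v\in\R^3$,
\begin{equation}\label{GB}
f_t(v)\ge c^{-1}\e^{-c|v|^2},\qquad
\|f_t\|_{C^{2+\alpha}(\BB(v,1))}+\frac{|\nabla f_t(v)|^2}{f_t(v)}\le c\,\e^{-|v|^2/c}.
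\end{equation}
\end{lem}

\begin{proof}
The bound on the $C^{2+\alpha}$ norm follows from \eqref{SCH} with $u=f$, $F=0$, and from
{\bf(F2)}. Since $f_t\ge0$, Taylor's formula gives
$|\nabla f_t(v)|^2\le2f_t(v)\|f_t\|_{C^2(\BB(v,1))}$.

For the lower bound, fix $t\ge\tau$. By the upper bound and \eqref{LE}, $f$ is Lipschitz on
$[\tau/2,\infty)\times\R^3$. Also, $\mu_t(|v|^2\le2K)\ge\frac12$. So there are constants
$\ve>0$ and $r\in(0,1\wedge\frac\tau2]$, and a point $v_0$ with $|v_0|^2\le2K$, such that
$f\ge\ve$ on $[t-r,t]\times\BB(v_0,r)$. For $s\in(t-r,t]$ let
$$\psi_s(v):=\ve\,\e^{-p_s|v-v_0|^2},\qquad p_s:=\frac{k}{s-t+r}\ge k .$$
On $\{|v-v_0|\ge r\}$ we have $\tr A^{\mu_s}(v)\le c\jv^\gamma|v-v_0|^2$. If $k$ is a large
enough constant, \eqref{EL} gives on this set
$$\tfrac12A^{\mu_s}:\nabla^2\psi_s\ge(c^{-1}p_s^2-cp_s)\jv^\gamma|v-v_0|^2\psi_s
\ge k^{-1}p_s^2|v-v_0|^2\psi_s=\partial_s\psi_s .$$
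On the other hand, $\partial_sf_s\ge\frac12A^{\mu_s}:\nabla^2f_s$ because $G^{\mu_s}\ge0$.
We have $\psi\le f$ where $|v-v_0|=r$, and $\psi\to0$ uniformly as $s\downarrow t-r$ or
$|v|\to\infty$. By the maximum principle, $f_t\ge\psi_t$ outside $\BB(v_0,r)$.
\end{proof}

\subsection{A weighted relative entropy}

For $\beta>0$ let
$$\phi(v):=\e^{\beta|v|^2},\qquad\Psi_t:=f_t\log\frac{f_t}{g_t}-f_t+g_t,\qquad
H_t:=\int\phi\,\Psi_t\,\dd v .$$
We have the elementary bounds
\begin{equation}\label{PSI}
\frac{h_t^2}{2(f_t\vee g_t)}\le\Psi_t\le\frac{h_t^2}{g_t},
\end{equation}
and in particular $\Ent(\mu_t|\nu_t)\le H_t$. The difference of the coefficients of the two
equations is measured by
$$d_t:=\sup_v\jv^{-3}\big(|A^{h_t}(v)|+|B^{h_t}(v)|\big).$$
Since $|\nabla a(x)|+|\nabla b(x)|\le c\langle x\rangle^2$, {\bf(F2)} and the
Cauchy--Schwarz inequality give the first of the bounds
\begin{equation}\label{DT}
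d_t\le c\,w_t,\qquad d_t\le c\int\jv^3|h_t|\,\dd v,\qquad t\ge\tau .
\end{equation}
The second one is immediate.

\begin{lem}\label{L5}
Let $\theta:=2/(2+\gamma)$. There are $\beta,c>0$ such that $H$ is finite and continuous on
$[\tau,\infty)$ and, for every $\Lambda\ge1$,
\begin{equation}\label{KEY}
H_t'+\Lambda H_t+c^{-1}\|\nabla h_t\|_{L^2}^2\le\e^{c\Lambda^\theta}\|h_t\|_{L^2}^2+c\,d_t^2
\end{equation}
in the sense of distributions on $(\tau,\infty)$.
\end{lem}

\begin{proof}
We drop the index $t$. Let $\ell:=\log(f/g)$ and $J:=\frac12(A^h\nabla f-B^hf)$. By
\eqref{GB},
\begin{equation}\label{AUX}
|\ell|\le c\jv^2,\qquad\Psi\le c\,\e^{-|v|^2/c},\qquad
|J|^2/f\le c\,d^2\,\e^{-|v|^2/c}.
\end{equation}
We fix $\beta\in(0,1)$ so small that $\phi\,\e^{-|v|^2/c}$ still has Gaussian decay and that,
by \eqref{LY},
\begin{equation}\label{LP}
L^g\phi=\big\{\beta(\tr A^g+2v\cdot B^g)+2\beta^2v\cdot A^gv\big\}\phi
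\le\big(c-\tfrac\beta2|v|^{2+\gamma}\big)\phi .
\end{equation}
Then $H$ is finite and continuous.

(a) We have $\partial_tg=Q(g,g)$ and $\partial_tf=Q(g,f)+\dv J$. As a function of $(f,g)$,
$\Psi$ is homogeneous of degree one. The chain rule and the non-divergence form of $Q$
therefore give
$$\partial_t\Psi=Q(g,\Psi)-\tfrac12f\,\nabla\ell\cdot A^g\nabla\ell+\ell\,\dv J .$$
Let $\phi_n:=\phi\,\chi(\cdot/n)$, where $\chi$ is a smooth cutoff function with values in
$[0,1]$ that equals $1$ near $0$. Then
$$\frac{\dd}{\dd t}\int\phi_n\Psi=\int\Psi L^g\phi_n
-\int\phi_n\Big(\tfrac12f\,\nabla\ell\cdot A^g\nabla\ell+\nabla\ell\cdot J\Big)
-\int\ell\,\nabla\phi_n\cdot J .$$
By \eqref{EL}, the expression in parentheses is at least $c^{-1}f|\nabla\ell|^2-c|J|^2/f$.
We insert this bound, integrate in time and let $n\to\infty$. Fatou's lemma applies to the
term $\phi_nf|\nabla\ell|^2$, and \eqref{AUX} dominates the other terms. We obtain
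\begin{equation}\label{H1}
H'+c^{-1}\int\phi f|\nabla\ell|^2\le\int\Psi L^g\phi+\int|\ell||\nabla\phi||J|+c\,d^2 .
\end{equation}
For all $r>0$ we have $r\log^2r\le c(1+\log^+r)(r\log r-r+1)$, so that
$f\ell^2\le c\jv^2\Psi$. Hence
\begin{equation}\label{H2}
\int|\ell||\nabla\phi||J|\le\int\phi\Big(\frac{f\ell^2}{\jv^2}+\jv^4\frac{|J|^2}f\Big)
\le cH+c\,d^2 .
\end{equation}

(b) Where $f\le g$ we write $\nabla h=f\nabla\ell+h\nabla g/g$, and where $f>g$ we write
$\nabla h=g\nabla\ell+h\nabla f/f$. In both cases \eqref{GB} and \eqref{PSI} give
$$|\nabla h|^2\le c\,f|\nabla\ell|^2+c\,\frac{h^2}{f\vee g}\le c\,f|\nabla\ell|^2+c\,\Psi .$$
Combining this with \eqref{LP}, \eqref{H1} and \eqref{H2}, we find $c_1>0$ such that
$$H'+c^{-1}\|\nabla h\|_{L^2}^2\le\int\big(c_1-\tfrac\beta2|v|^{2+\gamma}\big)\phi\Psi+c\,d^2.$$
Given $\Lambda\ge1$, define $R$ by $\frac\beta2R^{2+\gamma}=\Lambda+c_1$, so that
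$R^2\le c\Lambda^\theta$. The last integral is at most
$$-\Lambda H+(\Lambda+c_1)\int_{\BB(0,R)}\phi\Psi .$$
On $\BB(0,R)$ we have $\phi\Psi\le\phi h^2/g\le c\,\e^{cR^2}h^2$, by \eqref{PSI} and
\eqref{GB}. This proves \eqref{KEY}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We prove the stronger estimate
\begin{equation}\label{WH}
H_t\le c\,w_{t-2\tau}^2,\qquad t\ge2\tau .
\end{equation}
The entropy-cost inequality follows by taking $t=2\tau$. The second form of the theorem is
equivalent to the first by the variational formula for the relative entropy.

Fix $t\ge2\tau$ and let $\ve:=\sup_{s\in[t-\tau,t]}w_s$. By Theorem \ref{T1},
$\ve\le c\,w_{t-2\tau}$, and we may assume that $\ve>0$. Loeper's inequality \cite{L} states
that
$$\Big|\int\psi\,(f_s-g_s)\,\dd v\Big|\le\big(\|f_s\|_\infty\vee\|g_s\|_\infty\big)^{1/2}
\|\nabla\psi\|_{L^2}\,w_s .$$
With $\psi=h_s$ it gives $\|h_s\|_{L^2}^2\le c\,\ve\|\nabla h_s\|_{L^2}$. By \eqref{KEY},
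\eqref{DT} and Young's inequality, there is $c_2>0$ such that
\begin{equation}\label{ODE}
H_s'+\Lambda H_s\le\e^{c_2\Lambda^\theta}\ve^2,\qquad s\in(t-\tau,t),\quad\Lambda\ge1 .
\end{equation}
For an integer $n\ge c_2+1$ let $\Lambda_n:=((n-1)/c_2)^{1/\theta}$. Suppose that
$H_s\le\e^{n+1}\ve^2$ at some time $s\ge t-\tau$. Then \eqref{ODE} with $\Lambda=\Lambda_n$
yields
$$H_{s'}\le\e^{-2}\e^{n+1}\ve^2+\e^{n-1}\ve^2\le\e^n\ve^2,\qquad s+2/\Lambda_n\le s'\le t .$$
Since $\theta<1$, we may fix $n_0\ge c_2+1$, depending only on $\gamma,K,\tau$, with
$\sum_{n\ge n_0}2/\Lambda_n\le\tau$. As $H_{t-\tau}$ is finite, it is at most
$\e^{n+1}\ve^2$ for some $n\ge n_0$. Descending from $n$ to $n_0$ takes a time at most
$\tau$. So $H_t\le\e^{n_0}\ve^2$, which proves \eqref{WH}.
\end{proof}

\section{Exponential ergodicity in entropy}

Let $\NN$ be the set of $\mu\in\PP_2$ with mean zero and $m_2(\mu)=3$. By \eqref{SC}, any
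solution other than a Dirac mass can be normalized to lie in $\NN$. The standard Gaussian
measure $M\in\NN$, which we identify with its density, is stationary. The linearized
operator
$$\mathcal Lh:=Q(M,h)+Q(h,M)$$
is self-adjoint and nonpositive in $L^2(M^{-1}\dd v)$. Let $\lambda_0>0$ be its spectral gap
\cite{DL}. We use the following linear result of Carrapatoso \cite{C}.
\begin{enumerate}
\item[\bf(F4)] Fix a large enough $k\ge4$ and let $\|h\|:=\int\jv^k|h|\,\dd v$. Then
$\mathcal L$ generates a strongly continuous semigroup on $L^1(\jv^k\dd v)$. If
$\int(1,v,|v|^2)h\,\dd v=0$, then $\|\e^{t\mathcal L}h\|\le c\,\e^{-\lambda_0t}\|h\|$ for
$t\ge0$.
\end{enumerate}

\begin{thm}\label{T3}
There are $c,\lambda>0$, depending only on $\gamma$, such that the following hold.
\begin{enumerate}
\item[$(1)$] For $\mu,\nu\in\NN$ and $t\ge0$,
$$\W_2(P_t^*\mu,P_t^*\nu)\le c\,\e^{-\lambda t}\,\W_2(\mu,\nu).$$
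\item[$(2)$] For $\mu,\nu\in\NN$ and $t\ge1$,
$$\Ent(P_t^*\mu|P_t^*\nu)\le c\,\e^{-2\lambda_0t}\,\W_2(\mu,\nu)^2,$$
and consequently
$$\W_2(P_t^*\mu,M)^2+\Ent(P_t^*\mu|M)\le c\,\e^{-2\lambda_0t}
\min\big\{\W_2(\mu,M)^2,\ \Ent(\mu|M)\big\}.$$
\item[$(3)$] For all $\mu,\nu\in\PP_2$ and $t\ge0$,
$$\W_2(P_t^*\mu,P_t^*\nu)\le c\,\W_2(\mu,\nu).$$
\end{enumerate}
\end{thm}

For $\mu,\nu\in\NN$ we keep the notation of Section 3, with $K=3$ and with $H$ defined by
Lemma \ref{L5} for $\tau=\frac12$. We also set
$$\|h\|_*:=\int\jv^{k+3}\big(|h|+|\nabla h|+|\nabla^2h|\big)\dd v,$$
so that $\|Q(u,u')\|\le c\|u\|\,\|u'\|_*$. The next lemma lets us pass from $\W_2$ to these
norms and back without any loss of exponent.

\begin{lem}\label{L6}
There are $c,\lambda_1>0$ such that, for all $\mu,\nu\in\NN$,
\begin{gather}
\|h_t\|_*^2\le c\sup_{s\in[t-1,t]}H_s\le c^2\,w_{t-2}^2,\qquad t\ge2,\label{UP}\\
w_t^2\le\e^{-\lambda_1(t-s)}w_s^2+c\int_s^t\e^{-\lambda_1(t-r)}\|h_r\|^2\dd r,\qquad
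t\ge s\ge1.\label{DOWN}
\end{gather}
\end{lem}

\begin{proof}
(a) By \eqref{PSI} and \eqref{GB}, $\int\phi\,h_s^2\le cH_s$ for $s\ge1$. Hence
$$\|h_s\|\le c\sqrt{H_s},\qquad\|h_s\|_{L^1(\BB(v,2))}\le c\,\e^{-|v|^2/c}\sqrt{H_s}.$$
We have $\partial_sh_s=Q(f_s,h_s)+F_s$ with $F_s:=Q(h_s,g_s)$. The $C^\alpha(\BB(v,2))$ norms
of $A^{h_s}$ and $G^{h_s}$ are at most $c\jv^3\|h_s\|$. So \eqref{GB} gives
$$\|F_s\|_{C^\alpha(\BB(v,2))}\le c\,\e^{-|v|^2/c}\sqrt{H_s}.$$
Now \eqref{SCH} implies the first inequality in \eqref{UP}. The second follows from
\eqref{WH} and \eqref{LIP}.

(b) Let $\Sigma_t(v):L^2([0,1];\R^3)\to\R^3$ be the noise coefficient of $X$ in \eqref{CP},
so that $\Sigma_t\Sigma_t^*=A^{\mu_t}$. Put
$$\tilde\Sigma_t:=(A^{\nu_t})^{1/2}(A^{\mu_t})^{-1/2}\Sigma_t .$$
Then $\tilde\Sigma_t$ is locally Lipschitz and $\tilde\Sigma_t\tilde\Sigma_t^*=A^{\nu_t}$. By
\eqref{EL} and \eqref{DT},
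$$\|\Sigma_t(v)-\tilde\Sigma_t(v)\|_{HS}
=\big\|A^{\mu_t}(v)^{1/2}-A^{\nu_t}(v)^{1/2}\big\|_{HS}\le c\jv^3\|h_t\| .$$
Let $X$ be as in \eqref{CP}, but now let
$\dd Y_t=B^{\nu_t}(Y_t)\dd t+\tilde\Sigma_t(Y_t)\dd W_t$, with $(X_s,Y_s)$ optimal for
$\W_2$. By {\bf(L)}, $Y_t$ has law $\nu_t$. For $\delta_t=X_t-Y_t$, It\^o's formula gives
\begin{align*}
\frac{\dd}{\dd t}\E|\delta_t|^2\le{}&\E\Big[2\delta_t\cdot\big(B^{\mu_t}(X_t)
-B^{\mu_t}(Y_t)\big)+\tfrac43\|\Sigma_t(X_t)-\Sigma_t(Y_t)\|_{HS}^2\Big]\\
&+\E\Big[2|\delta_t||B^{h_t}(Y_t)|+4\|\Sigma_t(Y_t)-\tilde\Sigma_t(Y_t)\|_{HS}^2\Big].
\end{align*}
Since $f_t\le c$, there is $\lambda_1>0$ such that $\int|v-w|^\gamma\mu_t(\dd w)\ge4\lambda_1$
for all $v$ and all $t\ge1$. By \eqref{D1}, the first expectation is at most
$-2\lambda_1\E|\delta_t|^2$. By {\bf(F2)}, the second is at most
$\lambda_1\E|\delta_t|^2+c\|h_t\|^2$. Gronwall's lemma gives \eqref{DOWN}.
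\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(a) \emph{Uniform attraction.} We claim that
\begin{equation}\label{ETA}
\eta(s):=\sup_{\mu\in\NN}\,\sup_{t\ge s}\|f_t-M\|_*\longrightarrow0\qquad(s\to\infty).
\end{equation}
Recall Talagrand's inequality $\W_2(\cdot,M)^2\le2\Ent(\cdot|M)$ \cite{Tal}. By this and
\eqref{UP} with $\nu=M$, it is enough to show that $e_t(\mu):=\Ent(P_t^*\mu|M)$ tends to
zero uniformly on $\NN$.

For $t>0$, the function $e_t$ is bounded and $\W_2$-continuous on $\NN$. Indeed, by
\eqref{LIP} and \eqref{GB}, convergence of the initial laws implies pointwise and dominated
convergence of the densities at time $t$. The bounds \eqref{GB} also justify the classical
$H$-theorem: $e_t(\mu)$ is nonincreasing in $t>0$, and its derivative vanishes only if
$f_t=M$.

Suppose that $e_{t_n}(\mu^n)\ge\ve>0$ with $t_n\to\infty$. There are integers
$s_n\in[1,t_n-2]$ such that $e_{s_n+1}(\mu^n)-e_{s_n+2}(\mu^n)\to0$. By {\bf(F2)}, a
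subsequence of $P_{s_n}^*\mu^n$ converges in $\W_2$ to some $\mu\in\NN$. Then
$e_1(\mu)=e_2(\mu)\ge\ve$, which contradicts the $H$-theorem. This proves \eqref{ETA}.

(b) \emph{Proof of $(1)$.} We have
$$\partial_th_t=\mathcal Lh_t+Q(f_t-M,h_t)+Q(h_t,g_t-M).$$
The functions $h_t$, $\partial_th_t$ and $\mathcal Lh_t$ have zero mass, momentum and energy,
hence so does the sum of the last two terms. By \eqref{GB}, $t\mapsto h_t$ is continuous for
$\|\cdot\|_*$, which dominates the graph norm of $\mathcal L$. So Duhamel's formula and
{\bf(F4)} give
\begin{equation}\label{DU}
\|h_t\|\le c\,\e^{-\lambda_0(t-s)}\|h_s\|+c\int_s^t\e^{-\lambda_0(t-r)}\eta(r)\|h_r\|_*\,\dd r,
\qquad t\ge s\ge2 .
\end{equation}
Let $s\ge1$ and $T>2$. By \eqref{UP} and \eqref{LIP}, $\|h_t\|_*\le c\,\e^{c(t-s)}w_s$ for
$t\ge s+2$. Applying \eqref{DU} from time $s+2$, we get
$$\|h_t\|\le\big(c\,\e^{-\lambda_0(t-s)}+c_T\eta(s)\big)w_s,\qquad t\in[s+2,s+T],$$
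where only $c_T$ depends on $T$. We insert this in \eqref{DOWN}, started at time $s+2$, and
use $w_{s+2}\le c\,w_s$. With $\lambda_2:=\frac14(\lambda_0\wedge\lambda_1)$, this gives
$$w_{s+T}\le\big(c\,\e^{-\lambda_2T}+c_T\eta(s)\big)w_s .$$
First choose $T$ with $c\,\e^{-\lambda_2T}\le\frac14$. Then, by \eqref{ETA}, choose $s_0$ with
$c_T\eta(s_0)\le\frac14$. We obtain $w_{s+T}\le\frac12w_s$ for $s\ge s_0$. Together with
\eqref{LIP} on $[0,s_0+T]$, this proves (1).

(c) \emph{Proof of $(2)$.} Call $\kappa\in(0,\lambda_0]$ admissible if, for some $c$,
$$H_t\le c\,\e^{-2\kappa t}w_0^2,\qquad t\ge1,\quad\mu,\nu\in\NN .$$
By (1) and \eqref{WH}, $\lambda\wedge\lambda_0$ is admissible. Let $\kappa$ be admissible and
put $\kappa':=\lambda_0\wedge\frac32\kappa$. By \eqref{UP},
$\|h_t\|_*\le c\,\e^{-\kappa t}w_0$ for $t\ge2$. Taking $\nu=M$ and noting that
$w_0\le2\sqrt3$, we also get $\eta(t)\le c\,\e^{-\kappa t}$. Then \eqref{DU} yields
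$$\|h_t\|\le c\,\e^{-\kappa't}w_0,\qquad t\ge2 .$$
Now take $\Lambda=2\lambda_0+1$ in \eqref{KEY}. By \eqref{DT} and Nash's inequality
$\|h\|_{L^2}^2\le\ve\|\nabla h\|_{L^2}^2+c_\ve\|h\|_{L^1}^2$,
$$H_t'+(2\lambda_0+1)H_t\le c\|h_t\|^2\le c\,\e^{-2\kappa't}w_0^2,\qquad t>2 .$$
Since $H_t\le c\,w_0^2$ on $[1,2]$, $\kappa'$ is admissible. After finitely many steps we
conclude that $\lambda_0$ is admissible, which proves the first inequality in (2). The second
follows by taking $\nu=M$ and applying Talagrand's inequality on both sides.

(d) \emph{Proof of $(3)$.} The quantity $\W_2^2$ is the squared distance of the means plus
$\W_2^2$ of the centered measures. By \eqref{SC} and symmetry, and leaving aside the trivial
case of two Dirac masses, we may therefore assume that $\mu\in\NN$ and that $\nu$ is centered
with $m_2(\nu)=3r^2$, $r\in[0,1]$. Then
\begin{equation}\label{RR}
\sqrt3\,(1-r)\le\W_2(\mu,\nu).
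\end{equation}
If $r\le\frac12$, then $\W_2(P_t^*\mu,P_t^*\nu)\le\sqrt3(1+r)\le3\W_2(\mu,\nu)$. If $t\le2$, we
use \eqref{LIP}.

It remains to treat $r>\frac12$ and $t>2$. Let $\nu'\in\NN$ be the image of $\nu$ under
$v\mapsto v/r$, and let $s:=r^\gamma t\ge t/2$. By \eqref{SC}, $P_t^*\nu$ is the image of
$P_s^*\nu'$ under $v\mapsto rv$. Hence
$$\W_2(P_t^*\mu,P_t^*\nu)\le\W_2(P_t^*\mu,P_t^*\nu')+\W_2(P_t^*\nu',P_s^*\nu')+\sqrt3\,(1-r).$$
By (1), the first term is at most $c\,\W_2(\mu,\nu')\le c\,\W_2(\mu,\nu)+c(1-r)$. For the
second, note that \eqref{LE} is a continuity equation with velocity field
$\frac12(B^f-A^f\nabla\log f)$. By \eqref{GB}, this field is bounded in $L^2(f_t)$ for $t\ge1$,
uniformly over $\NN$. So $t\mapsto P_t^*\nu'$ is $\W_2$-Lipschitz on $[1,\infty)$, and (1) gives
$$\W_2(P_t^*\nu',P_s^*\nu')\le c\,\e^{-\lambda s}\,\W_2(P_{1+t-s}^*\nu',P_1^*\nu')
\le c\,\e^{-\lambda t/2}\,t\,(1-r)\le c(1-r).$$
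In view of \eqref{RR}, this proves (3).
\end{proof}

By \eqref{WH} and Theorem \ref{T3}(3), the constant in Theorem \ref{T2} can be chosen
uniformly in $t\ge t_0$, for every $t_0>0$.

\begin{thebibliography}{99}

\bibitem{BRS} V. I. Bogachev, M. R\"ockner, S. V. Shaposhnikov, \emph{Distances between
transition probabilities of diffusions and applications to nonlinear
Fokker--Planck--Kolmogorov equations,} J. Funct. Anal. 271 (2016), 1262--1300.

\bibitem{Br} A. Brandt, \emph{Interior Schauder estimates for parabolic differential- (or
difference-) equations via the maximum principle,} Israel J. Math. 7 (1969), 254--262.

\bibitem{C} K. Carrapatoso, \emph{Exponential convergence to equilibrium for the homogeneous
Landau equation with hard potentials,} Bull. Sci. Math. 139 (2015), 777--805.

\bibitem{DL} P. Degond, M. Lemou, \emph{Dispersion relations for the linearized Fokker--Planck
equation,} Arch. Ration. Mech. Anal. 138 (1997), 137--167.

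\bibitem{DV1} L. Desvillettes, C. Villani, \emph{On the spatially homogeneous Landau equation
for hard potentials I: existence, uniqueness and smoothness,} Comm. Partial Differential
Equations 25 (2000), 179--259.

\bibitem{DV2} L. Desvillettes, C. Villani, \emph{On the spatially homogeneous Landau equation
for hard potentials II: $H$-theorem and applications,} Comm. Partial Differential Equations
25 (2000), 261--298.

\bibitem{FGe} N. Fournier, H. Gu\'erin, \emph{Well-posedness of the spatially homogeneous Landau
equation for soft potentials,} J. Funct. Anal. 256 (2009), 2542--2560.

\bibitem{FG} N. Fournier, A. Guillin, \emph{From a Kac-like particle system to the Landau
equation for hard potentials and Maxwell molecules,} Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017),
157--199.

\bibitem{FH} N. Fournier, D. Heydecker, \emph{Stability, well-posedness and regularity of the
homogeneous Landau equation for hard potentials,} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
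38 (2021), 1961--1987.

\bibitem{HKR} X. Huang, E. Kopfer, P. Ren, \emph{Log-Sobolev inequalities and exponential
ergodicity for non-degenerate and degenerate McKean--Vlasov SDEs,} arXiv:2501.16092.

\bibitem{HW} X. Huang, F.-Y. Wang, \emph{Regularities and exponential ergodicity in entropy for
SDEs driven by distribution dependent noise,} arXiv:2209.14619.

\bibitem{L} G. Loeper, \emph{Uniqueness of the solution to the Vlasov--Poisson system with
bounded density,} J. Math. Pures Appl. 86 (2006), 68--79.

\bibitem{MW} S. Mischler, B. Wennberg, \emph{On the spatially homogeneous Boltzmann equation,}
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 16 (1999), 467--501.

\bibitem{QRW} Z. Qian, P. Ren, F.-Y. Wang, \emph{Entropy estimate for degenerate SDEs with
applications to nonlinear kinetic Fokker--Planck equations,} SIAM J. Math. Anal. 56 (2024).

\bibitem{RW1} P. Ren, F.-Y. Wang, \emph{Exponential convergence in entropy and Wasserstein for
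McKean--Vlasov SDEs,} Nonlinear Anal. 206 (2021), 112259.

\bibitem{RW2} P. Ren, F.-Y. Wang, \emph{Bi-coupling method and applications,} arXiv:2302.13500.

\bibitem{SV} D. W. Stroock, S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes,}
Springer, 1979.

\bibitem{Tal} M. Talagrand, \emph{Transportation cost for Gaussian and other product measures,}
Geom. Funct. Anal. 6 (1996), 587--600.

\bibitem{Tan} H. Tanaka, \emph{Probabilistic treatment of the Boltzmann equation of Maxwellian
molecules,} Z. Wahrsch. Verw. Gebiete 46 (1978), 67--105.

\bibitem{Tr} D. Trevisan, \emph{Well-posedness of multidimensional diffusion processes with
weakly differentiable coefficients,} Electron. J. Probab. 21 (2016), no. 22.

\bibitem{V} C. Villani, \emph{Optimal Transport: Old and New,} Springer, 2009.

\bibitem{W18} F.-Y. Wang, \emph{Distribution dependent SDEs for Landau type equations,}
Stochastic Process. Appl. 128 (2018), 595--621.

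\end{thebibliography}
\end{document}
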